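\documentclass[12pt,a4paper]{amsart}
\usepackage[left=32mm,top=32mm,right=32mm,bottom=34mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}

\newcommand{\en}{E\ensuremath{_0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Cl}[1]{H^{#1}_{2\N_0}}
\newcommand{\Ev}[1]{E^{#1}_{2\N_0}}

\title{Parity and Clifford super-product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Margetts and Srinivasan that
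Clifford super-product systems are classified by their rank. The rank is
read from the spectral multiplicity of the range projections of the
product, and no cohomology is needed. The same projections split the
$2$-cocycle identity into three parts, from which the defective
$2$-addits and the $2$-index follow. We also deduce that CAR flows, and
even CAR flows, of different ranks are not cocycle conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Super-product systems were introduced in \cite{MS1} as invariants of
\en-semigroups on II$_1$ factors, and were attached to \en-semigroups on
all factors in \cite{MS2}. They differ from the product systems of
Arveson \cite{Arv} in that the product need not be surjective. We begin
with the definitions.

\begin{defn}
A super-product system is a measurable family $(H_t)_{t>0}$ of separable
Hilbert spaces with an associative measurable product
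$\xi\eta=U_{s,t}(\xi\otimes\eta)$, where each
$U_{s,t}:H_s\otimes H_t\to H_{s+t}$ is an isometry. We write $H_sH_t$
for the range of $U_{s,t}$. An isomorphism is a measurable family of
unitaries $V_t:H_t\to H'_t$ with $V_{s+t}(\xi\eta)=(V_s\xi)(V_t\eta)$.
\end{defn}

Let $\alpha$ be an \en-semigroup on a von Neumann algebra
$\m\subseteq B(H)$ which has a cyclic and separating vector, with modular
conjugation $J$. For $t\geq0$, let $H^\alpha_t$ be the space of all
$X\in B(H)$ such that
$$Xm=\alpha_t(m)X,\qquad X\,JmJ=J\alpha_t(m)J\,X\qquad(m\in\m).$$
The following general theorem is needed only for the application to
\en-semigroups.

\begin{thm}[{\cite[Section 5]{MS2}}]\label{invariance}
If $\m$ is a factor, then $(H^\alpha_t)_{t>0}$ is a super-product system
under operator multiplication, with $\ip{X,Y}1=X^*Y$. Cocycle conjugate
\en-semigroups on factors have isomorphic super-product systems.
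\end{thm}

The Clifford super-product system $\Cl{\k}$ is the even part of the
antisymmetric Fock system over a Hilbert space $\k$ of dimension $n$. It
was found in \cite{MS1} as the system of the Clifford flow of rank $n$.
The systems of CAR flows were computed by Bikram \cite{Bk} under
additional hypotheses, and tensor powers of certain CAR flows were
distinguished by Bikram and Markiewicz \cite{BM}. Margetts and Srinivasan
\cite[Theorem 5.6]{MS3} showed that $\Cl{\k}$ has $2$-index $n^2$ and
that the CAR super-product system $\Ev{\k}$ has $2$-index $4n^2$, so that
both families are classified by $n$. They concluded that CAR flows of
different ranks are not cocycle conjugate \cite[Corollary 5.7]{MS3}.
Theirs is the only proof we know. It determines the defective
$2$-cocycles in the two-particle space, and then excludes them from the
higher particle spaces by intersecting unions of simplices and running a
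dyadic induction. The classification also needs the uniqueness of the
unit, which is obtained from the theory of addits in \cite{MS1}.

In this paper all these statements are derived from one observation. A
Fock vector is a function of a finite set $\sigma$ of times, and the
projection onto $H_sH_t$ tests whether $\sigma$ has an even number of
points before $s$. These parities determine $\sigma$, so the projections
have spectral multiplicities $1,n^2,n^4,\ldots$. This is the whole proof
of the classification (Theorem \ref{classification}). Section \ref{CAR}
applies it to CAR flows, and Section \ref{cocycles} computes the $2$-index
(Theorem \ref{index}) by sorting the cocycle identity according to parity.
No result of \cite{MS3} is used. The definition of the $2$-index has to be
read with a non-degeneracy condition which is tacit in the proof in
\cite{MS3}. We state this condition, and show in Remark \ref{literal} that
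the value $n^2$ is false without it.

The description of Fock space by finite sets goes back to Guichardet
\cite{Gui}, and appears in \cite{MS3} in terms of simplices. The idea of
taking invariants from the spectral theory of commuting projections is due
to Tsirelson \cite{Ts} and Liebscher \cite{Lie}. Their projections come
from units and product subsystems; ours come from the failure of the
product to be onto. The comparison of supports in Section \ref{cocycles}
extends the one made for two particles in \cite[Lemma 5.1]{MS3}.

\section{Preliminaries}\label{pre}

Throughout, $\k$ is a separable complex Hilbert space of dimension
$n\in\N\cup\{\infty\}$, $n\geq1$. Inner products are linear in the second
variable. We write $\Gamma(K)$ for the antisymmetric Fock space over $K$,
$\Gamma_e(K)$ for its even part and $\Omega$ for the vacuum. The right
shift on $L^2((0,\infty),\k)$ is $T_t$, and $S_t=\Gamma(T_t)$. The spaces
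$H^\k(t)=\Gamma(L^2((0,t),\k))$ are regarded as subspaces of
$H^\k(\infty)$, and they form a product system under
$$\xi\eta=S_s\eta\wedge\xi\qquad(\xi\in H^\k(s),\ \eta\in H^\k(t)).$$

\begin{ex}
The Clifford super-product system is the subsystem
$\Cl{\k}(t)=\Gamma_e(L^2((0,t),\k))$ of $H^\k$. The CAR super-product
system $\Ev{\k}$ is the subsystem of $H^\k\otimes H^\k$ in which the total
number of particles is even.
\end{ex}

Let $\Delta^m_t$ be the set of $m$-element subsets
$\sigma=\{x_1>\cdots>x_m\}$ of $(0,t)$, with Lebesgue measure;
$\Delta^0_t=\{\emptyset\}$ has mass one. Sending
$f_1\wedge\cdots\wedge f_m$ to the function
$$\sigma\mapsto\sum_{\pi}\operatorname{sgn}(\pi)\,
f_{\pi(1)}(x_1)\otimes\cdots\otimes f_{\pi(m)}(x_m)$$
identifies the $m$-particle space with $L^2(\Delta^m_t,\k^{\otimes m})$.
So a vector of $H^\k(t)$ is a function $\xi(\sigma)$ of a finite set, which
vanishes unless $\sigma\subseteq(0,t)$, and whose value has one tensor
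factor for each point of $\sigma$. The product becomes
\begin{equation}\label{product}
(\xi\eta)(\sigma)=\eta\big((\sigma\cap(s,\infty))-s\big)\otimes
\xi\big(\sigma\cap(0,s)\big).
\end{equation}

Expanding a tensor power of $\k\oplus\k$, we may send $\xi\otimes\eta$ to
the function
$\sigma\mapsto\bigoplus_{\tau\subseteq\sigma}
\xi(\tau)\otimes\eta(\sigma\setminus\tau)$, with every tensor factor kept
at its own point. This defines a unitary from $H^\k(t)\otimes H^\k(t)$ onto
$H^{\k\oplus\k}(t)$. It adds particle numbers and respects \eqref{product},
which gives the well-known isomorphism
\begin{equation}\label{double}
\Ev{\k}\cong\Cl{\k\oplus\k}.
\end{equation}

Put $\nu_s(\sigma)=|\sigma\cap(0,s)|$.

\begin{lem}\label{parity}
For $H=\Cl{\k}$, the projection of $H_{s+t}$ onto $H_sH_t$ is
multiplication by the indicator function of the set
$\{\nu_s\text{ is even}\}$.
\end{lem}

\begin{proof}
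Up to a translation and a null set, the part of $\Delta^{p+q}_{s+t}$ on
which $\nu_s=p$ is $\Delta^q_t\times\Delta^p_s$. By \eqref{product}, the
functions on this part form the closed span of the products of
$p$-particle vectors with $q$-particle vectors. Now sum over even $p$
and $q$.
\end{proof}

\section{Classification of Clifford super-product systems}

For a super-product system $H$ and $0<s<1$, let $P_s\in B(H_1)$ be the
projection onto $H_sH_{1-s}$. An isomorphism $V$ maps $H_sH_{1-s}$ onto
$H'_sH'_{1-s}$. Hence the von Neumann algebra
$$\mathcal{N}(H)=\{P_s:0<s<1\}'$$
is an invariant of $H$, up to isomorphism.

We use two textbook facts \cite[Sections IV.5 and V.1]{Tak}. The commutant
of the scalar multiplication operators on $L^2(X,\mathrm{h})$ is
$L^\infty(X)\,\overline{\otimes}\,B(\mathrm{h})$, which is of type
I$_{\dim\mathrm{h}}$. The decomposition of a type I von Neumann algebra
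into summands of type I$_d$ is unique.

\begin{thm}\label{classification}
The systems $\Cl{\k}$ and $\Cl{\k'}$ are isomorphic if and only if
$\dim\k=\dim\k'$. The same holds for $\Ev{\k}$ and $\Ev{\k'}$.
\end{thm}

\begin{proof}
We have $\nu_s(\sigma)\geq i$ if and only if there are rationals
$0<q_1<\cdots<q_i<s$ with $\nu_{q_l}(\sigma)\equiv l\pmod 2$ for every
$l$. The sets $\{\nu_s\geq i\}$ specify the number and the positions of the
points of $\sigma$, so they generate the Borel sets of
$\bigsqcup_m\Delta^{2m}_1$. Therefore the sets $\{\nu_s\text{ is even}\}$
do so too. By Lemma \ref{parity}, the $P_s$ generate the von Neumann
algebra of all scalar multiplication operators, and so
$$\mathcal{N}(\Cl{\k})=\bigoplus_{m\geq0}
L^\infty(\Delta^{2m}_1)\,\overline{\otimes}\,B(\k^{\otimes2m}).$$
This algebra has a non-zero summand of type I$_d$ exactly when
$d\in\{1,n^2,n^4,\ldots\}$, and this set determines $n$. Conversely, a
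unitary from $\k$ onto $\k'$ induces an isomorphism of the systems. The
second assertion follows from \eqref{double}.
\end{proof}

\section{CAR flows and even CAR flows}\label{CAR}

In this section we identify the super-product systems of CAR flows. The
identification is that of \cite{Bk} and \cite[Proposition 4.5]{MS3}. Our
proof uses the familiar clustering of quasi-free states under shifts, and
treats both kinds of flow together.

Let $R\in B(\k)$ be a positive contraction with $R$ and $1-R$ injective, so
that $R$ has rank $n$. Let $j$ be a conjugation on $\k$. Both act pointwise
on functions. Put $K=L^2((0,\infty),\k\oplus\k)$. On $\Gamma(K)$ we have
the creation and annihilation operators $a^*(u)$, $a(u)$, the parity
$Z=\Gamma(-1)$, and the fields $c(u)=a(u)+a^*(u)$. The fields are real
linear in $u$ and satisfy
$c(u)c(v)+c(v)c(u)=2\operatorname{Re}\ip{u,v}$. Let
$$L=\{\sqrt{1-R}\,f\oplus j\sqrt R\,f: f\in L^2((0,\infty),\k)\}.$$

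\begin{ex}
The algebra $\m_R=\{c(u):u\in L\}''$ is generated by the Araki--Wyss form
of the quasi-free representation given by $1\otimes R$. It is of type III
unless $R=\frac12$ (see \cite{PS}; we do not use this). The CAR flow
$\alpha^R$ is the \en-semigroup on $\m_R$ with
$\alpha^R_t(c(u))=c(T_tu)$. The even CAR flow $\beta^R$ is its restriction
to the algebra $\m^e_R$ generated by the products $c(u)c(u')$ with
$u,u'\in L$.
\end{ex}

It is standard (see \cite{BJL} or \cite[Section 10.2]{Der}) that $\Omega$
is cyclic and separating for $\m_R$, with modular conjugation
$$J(u_1\wedge\cdots\wedge u_m)=\iota u_m\wedge\cdots\wedge\iota u_1,
\qquad\iota(f\oplus g)=jg\oplus jf.$$
Taking even parts, $\Omega$ is cyclic and separating for $\m^e_R$ on
$\Gamma_e(K)$, and the modular conjugation is the restriction of $J$. The
formula for $J$ gives $Ja^*(u)J=a^*(\iota u)Z$, and so
\begin{equation}\label{right}
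Jc(u)J=-i\,c(i\iota u)Z.
\end{equation}
Put
$$L'=i\iota L=\{\sqrt R\,g\oplus(-j\sqrt{1-R}\,g):
g\in L^2((0,\infty),\k)\}.$$
Both $L$ and $L'$ are shift invariant. Also $L+L'=K$, because the matrix
$\left(\begin{smallmatrix}\sqrt{1-R}&\sqrt R\\
\sqrt R&-\sqrt{1-R}\end{smallmatrix}\right)$ is unitary.

\begin{prop}\label{systems}
The algebras $\m_R$ and $\m^e_R$ are factors, and the super-product systems
of $\alpha^R$ and of $\beta^R$ are isomorphic to $\Cl{\k\oplus\k}$.
\end{prop}

\begin{proof}
For $\xi\in\Cl{\k\oplus\k}(t)$ define $X_\xi\eta=S_t\eta\wedge\xi$. Then
$X_\xi$ commutes with $Z$, and $X_\xi c(u)=c(T_tu)X_\xi$ for all $u\in K$.
By \eqref{right}, $X_\xi$ belongs to $H^{\alpha^R}_t$, and its restriction
to $\Gamma_e(K)$ belongs to $H^{\beta^R}_t$. The map $\xi\mapsto X_\xi$ is
isometric, multiplicative and measurable. We show that it is onto.

Let $X$ belong to $H^{\alpha^R}_t$ or to $H^{\beta^R}_t$. By \eqref{right},
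the relation
\begin{equation}\label{pairs}
Xc(u)c(v)=c(T_tu)c(T_tv)X
\end{equation}
holds when $u,v$ are both in $L$ or both in $L'$. Take
$u_0=\sqrt{1-R}\,f\oplus j\sqrt R\,f$ with $f\neq0$, and put
$v_0=i\iota u_0$. Then
$$\lambda=\ip{u_0,v_0}=2i\,\big\langle f,\sqrt{R(1-R)}\,f\big\rangle\neq0.$$
For every $u\in K$, $a(T_ru)\to0$ strongly as $r\to\infty$. So normal
ordering shows that $W_r=c(T_ru_0)c(T_rv_0)$ converges weakly to
$\lambda1$. For $u\in L$ and $v\in L'$, two applications of \eqref{pairs}
give
$$Xc(u)W_rc(v)=c(T_tu)W_{r+t}c(T_tv)X.$$
Letting $r\to\infty$, we get \eqref{pairs} for $u\in L$, $v\in L'$. The
anticommutation relation gives it for the opposite order, and then it holds
for all $u,v\in K$ since $L+L'=K$. As $2a(u)=c(u)+ic(iu)$, it follows that
$$a^*(T_tu)a(T_tu)X\Omega=Xa^*(u)a(u)\Omega=0\qquad(u\in K).$$
Thus $\xi=X\Omega$ has no particles in $(t,\infty)$.

For $\beta^R$, the vector $\xi$ is even by definition. For $\alpha^R$,
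\eqref{pairs} and \eqref{right} give
$$W_tXZ=XW_0Z=W_tZX.$$
Since $W_t$ is invertible, $X$ commutes with $Z$, and again $\xi$ is even.
In both cases $X$ and $X_\xi$ are intertwiners which agree on the cyclic
vector $\Omega$, so they are equal. For $t=0$ the space of intertwiners is
the centre of the algebra, and the same argument shows that it is $\C1$.
\end{proof}

Theorem \ref{invariance}, Proposition \ref{systems} and Theorem
\ref{classification} now give the following.

\begin{cor}
If $R_1$ and $R_2$ have different ranks, then $\alpha^{R_1}$ is not cocycle
conjugate to $\alpha^{R_2}$, and $\beta^{R_1}$ is not cocycle conjugate to
$\beta^{R_2}$.
\end{cor}

\section{2-cocycles}\label{cocycles}

It remains to compute the $2$-index. A normalised unit of a super-product
system $H$ is a measurable family of unit vectors $\Omega_t\in H_t$ with
$\Omega_s\Omega_t=\Omega_{s+t}$.

\begin{defn}\label{def-index}
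A defective $2$-addit, with respect to a normalised unit $(\Omega_t)$, is a
measurable family $a_{s,t}\in H_{s+t}\ominus H_sH_t$ $(s,t>0)$ such that
\begin{equation}\label{cocycle}
a_{r,s}\Omega_t+a_{r+s,t}=\Omega_ra_{s,t}+a_{r,s+t}\qquad(r,s,t>0).
\end{equation}
It is non-degenerate if there is an almost everywhere positive function
$\rho$ with $\norm{a_{s,t}}^2=\int_0^s\int_0^t\rho(u,v)\,dv\,du$ for all
$s,t$. Two $2$-addits $a,a'$ are orthogonal if $a_{s,t}\perp a'_{s,t}$ for
all $s,t$. The $2$-index is the supremum of the cardinalities of the
orthogonal sets of non-degenerate defective $2$-addits.
\end{defn}

From now on $H=\Cl{\k}$. If $(u_t)$ is a normalised unit, then
$u_T\in H_sH_{T-s}$ for every rational $s\in(0,T)$. For each non-empty
$\sigma\subseteq(0,T)$ one of these $s$ has $\nu_s(\sigma)=1$, so Lemma
\ref{parity} shows that $u_T=\chi(T)\Omega$, where $\chi$ is multiplicative
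and of modulus one. Multiplying $a_{s,t}$ by $\chi(s+t)$ carries the
$2$-addits for the vacuum onto those for $(u_t)$ and preserves inner
products. The $2$-index is therefore independent of the unit, and is an
isomorphism invariant. We work with the vacuum, for which
$\xi\Omega_t=\xi$ and $\Omega_r\xi=S_r\xi$.

\begin{prop}\label{addits}
The defective $2$-addits of $\Cl{\k}$ are exactly the families of
two-particle vectors
$$a^f_{s,t}(\{x>y\})=\begin{cases}f(x-y)&\text{if }0<y<s<x<s+t,\\
0&\text{otherwise},\end{cases}$$
where $f:(0,\infty)\to\k\otimes\k$ is measurable and
$\int_0^Tw\norm{f(w)}^2dw<\infty$ for every $T>0$.
\end{prop}

\begin{proof}
By Lemma \ref{parity}, a family $a$ is defective when each $a_{s,t}$ is
supported on the sets with an odd number of points in each of $(0,s)$ and
$(s,s+t)$. Cut $(0,r+s+t)$ at $r$ and $r+s$, and record the parity of the
number of points of $\sigma$ in the three pieces. Then $a_{r,s}$ is
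supported on the pattern $110$, $S_ra_{s,t}$ on $011$, $a_{r+s,t}$ on $011$
and $101$, and $a_{r,s+t}$ on $110$ and $101$. So for a defective family,
\eqref{cocycle} is equivalent to the three identities
\begin{align}
a_{r,s+t}&=a_{r,s}&&\text{a.e. on }110,\label{A}\\
a_{r+s,t}&=S_ra_{s,t}&&\text{a.e. on }011,\label{B}\\
a_{r+s,t}&=a_{r,s+t}&&\text{a.e. on }101.\label{C}
\end{align}
Each $a^f$ satisfies them. The condition on $f$ says that every
$a^f_{s,t}$ is square integrable, and then $a^f$ is continuous in $(s,t)$.

Conversely, let $a$ be a defective $2$-addit, fix $p,q>0$, and let $\sigma$
have an odd number of points in each of $(0,p)$ and $(p,p+q)$. If it has at
least three in $(p,p+q)$, choose a rational $z\notin\sigma$ in this
interval with exactly two points of $\sigma$ to its right. For the cuts $p$
and $z$ the pattern is $110$, so \eqref{A} gives
$a_{p,q}(\sigma)=a_{p,z-p}(\sigma)=0$. If $\sigma$ has at least three
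points in $(0,p)$, choose a rational $z\notin\sigma$ in this interval with
exactly two points to its left. Then \eqref{B} gives
$a_{p,q}(\sigma)=(S_za_{p-z,q})(\sigma)=0$. Only countably many null sets
are involved, so $a_{p,q}$ is a two-particle vector.

Put $b_{s,t}(u,v)=a_{s,t}(\{s-u,s+v\})$ for $0<u<s$, $0<v<t$. By \eqref{A}
and \eqref{B}, increasing $t$ or $s$ extends $b_{s,t}$. So all the
$b_{s,t}$ are restrictions of one function $b$ on $(0,\infty)^2$.
Evaluating \eqref{C} at $\{r-u,r+s+v\}$ gives, for each $s>0$,
$$b(u+s,v)=b(u,v+s)\quad\text{for almost all }(u,v).$$
By Fubini's theorem and a linear change of variables,
$b(x,w-x)=b(y,w-y)$ for almost all $(x,y,w)$ with $0<y<x<w$. Hence
$b(u,v)=f(u+v)$ almost everywhere, with $f(w)=w^{-1}\int_0^wb(x,w-x)\,dx$.
That is, $a=a^f$.
\end{proof}

\begin{thm}\label{index}
The $2$-index of $\Cl{\k}$ is $n^2$, and that of $\Ev{\k}$ is $4n^2$.
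\end{thm}

\begin{proof}
We have
$$\big\langle a^f_{s,t},a^g_{s,t}\big\rangle
=\int_0^s\int_0^t\ip{f(u+v),g(u+v)}\,dv\,du,$$
and the integrals over all these rectangles determine the integrand almost
everywhere. So $a^f\perp a^g$ if and only if $f(w)\perp g(w)$ for almost
all $w$, and $a^f$ is non-degenerate if and only if $f(w)\neq0$ for almost
all $w$. Taking $f$ to be constant, and letting it run through an
orthonormal basis of $\k\otimes\k$, we obtain an orthogonal set of $n^2$
non-degenerate defective $2$-addits.

Conversely, any such set $\{a^{f_i}\}$ is countable, since the vectors
$a^{f_i}_{1,1}$ are non-zero and orthogonal. Hence there is a point $w$ at
which all the $f_i(w)\in\k\otimes\k$ are non-zero and mutually orthogonal,
and the set has at most $n^2$ elements. The assertion about $\Ev{\k}$
follows from \eqref{double}.
\end{proof}

\begin{rem}\label{literal}
Non-degeneracy is not written in \cite[Definition 5.4]{MS3}, but it cannot
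be omitted. For a unit vector $e\in\k$, the functions
$1_{(i,i+1)}\,e\otimes e$, $i\in\N$, give infinitely many non-zero,
mutually orthogonal, defective $2$-addits, whatever $n$ is. The proof of
\cite[Theorem 5.6]{MS3} uses precisely this condition when it takes the
values of $n^2$ orthogonal symbols to be a basis of $\k\otimes\k$ at almost
every point. One may require $\norm{a_{s,t}}^2=st$ instead; the proof above
gives the same values. Theorem \ref{classification} and Section \ref{CAR}
do not depend on this definition.
\end{rem}

\end{document}
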